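# The inverse problem for universal deformation rings of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a finite field of characteristic $p$. We prove that a complete Noetherian local $W(k)$-algebra $R$ with residue field $k$ is the universal deformation ring of a representation of a finite group if and only if $R$ is algebraizable and $R[1/p]$ is a finite product of cyclotomic extensions of $W(k)[1/p]$. The representation can always be chosen with stable endomorphism ring $k$.

## 1. Introduction

Fix a finite field $k$ of characteristic $p$, and put $W=W(k)$ and $K=W[1/p]$. Let $\hat{\mathcal C}$ be the category of commutative complete Noetherian local $W$-algebras with residue field $k$. Let $G$ be a finite group and $V$ a finite-dimensional $kG$-module. If the deformation functor of $V$ on $\hat{\mathcal C}$ is representable, the representing ring $R(G,V)$ is the *universal deformation ring* of $V$. The inverse problem for finite groups asks which rings arise in this way.

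### Previous results

Bleher and Chinburg [BC] showed that $R(G,V)$ exists when the stable endomorphism ring $\underline{\mathrm{End}}_{kG}(V)$ is $k$. They asked whether it is then a subquotient of the group ring of a defect group. Bleher, Chinburg and de Smit [BCS] realized the rings $W[[t]]/(p^nt,t^2)$. De Smit and Rainone for $p\ge5$, and Bleher [Bl] for all $p$, answered the question negatively by finding examples with $R(G,V)/p\cong k[[t]]$.

For *profinite* groups every ring in $\hat{\mathcal C}$ occurs, by Dorobisz [D1] and Eardley–Manoharmayum [EM]. Their group $\mathrm{SL}_n(R)$ is finite only when $R$ is finite.

For finite groups, Dorobisz [D2] proved that $R(G,V)[1/p]$ must be a finite étale $K$-algebra. He asked which of the rings
$$W[\sqrt[r]{p}],\qquad W[[X]]/(X^2-p^rX),\qquad W[[X]]/(p^rX)$$
occur, or are at least quotients of rings that occur [D3, Question 6.39]. Lara [La] studied the quotient question for $W[[X]]/(X^2-pX)$.

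### New results

Call $R\in\hat{\mathcal C}$ *algebraizable* if it is the completion of a finitely generated $W$-algebra at a maximal ideal. Call an extension of $K$ *cyclotomic* if it is contained in some $K(\mu_n)$.

**Theorem A.** *For $R\in\hat{\mathcal C}$ the following are equivalent.*

1. *$R$ is the universal deformation ring of a representation of a finite group over $k$.*
2. *$R\cong R(G,V)$ for a finite group $G$ and a $kG$-module $V$ with $\underline{\mathrm{End}}_{kG}(V)=k$.*
3. *$R$ is algebraizable, and $R[1/p]$ is a finite, possibly empty, product of cyclotomic extensions of $K$.*

For example, every algebraizable ring in which $p$ is nilpotent occurs. So does every local order with residue field $k$ in a product of cyclotomic extensions. The hypothesis $\underline{\mathrm{End}}_{kG}(V)=k$ of [BC, Bl] puts no additional restriction on the ring. We do not claim that $V$ can be chosen irreducible.

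**Corollary.** *The rings $W[[X]]/(X^2-p^rX)$ and $W[[X]]/(p^rX)$ occur for all $r\ge1$. The ring $W[\sqrt[r]p]$ occurs if $r\mid p-1$ or $r=2$. For all other $r$ it is not even a quotient of a ring that occurs.*

*Proof.* The first two rings have generic fibres $K\times K$ and $K$. By the local Kronecker–Weber theorem, $K(\sqrt[r]p)$ is cyclotomic exactly when $\mathbb Q_p(\sqrt[r]p)/\mathbb Q_p$ is abelian. This holds if $r\mid p-1$ or $r=2$.

Conversely, if it holds, then for each $d\mid r$ the totally ramified field $\mathbb Q_p(\sqrt[d]p)$ is abelian and contains $\mu_d$. This forces $d\mid p-1$ when $p\nmid d$, and it excludes $d=p$ for odd $p$. Finally, $X^4-2$ has dihedral Galois group over $\mathbb Q_2$. ∎

The main step is an embedding theorem. A *$W$-order* is a $W$-algebra that is free of finite rank over $W$. A subscript $K$ means inverting $p$.

**Theorem B.** *Let $\Lambda$ be a $W$-order with $\Lambda_K=\prod_{i=1}^r M_{d_i}(K_i)$, where the $K_i$ are cyclotomic over $K$. Let $T_1,\dots,T_r$ be the simple right $\Lambda_K$-modules, and suppose that $\sum_i[T_i]$ lies in the image of $K_0(\Lambda)\to K_0(\Lambda_K)$.*

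*Then there are a finite group $G$ and a bounded complex $C$ of $WG$–$\Lambda$-bimodules, finitely generated and projective over $\Lambda$, such that for all left $\Lambda$-modules $N,N'$ the map*
$$\mathrm{Ext}^i_\Lambda(N,N')\longrightarrow \mathrm{Hom}_{D(WG)}(C\otimes_\Lambda N,\;C\otimes_\Lambda N'[i])$$
*is bijective for all $i\le1$ and injective for $i=2$.*

Section 2 proves necessity in Theorem A. Section 3 builds a complex satisfying Theorem B after inverting $p$, using arbitrarily deep congruences between lattices. Sections 4 and 5 remove the remaining torsion error by attaching torsion objects and enlarging the group. Section 6 deduces Theorem A.

### Conventions and quoted results

Complexes are graded homologically. A complex is *$c$-connective* if its homology vanishes in degrees below $c$. The *fibre* of a map is its cone shifted by $[-1]$. We write $C_*(G;-)$ for the complex computing group homology. A finite group $G$ is *2-acyclic* if $H_1(G;W)=H_2(G;W)=0$.

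Besides standard algebra and topology, we use four results.

**(Q1)** [BC, Prop. 2.1] If $\underline{\mathrm{End}}_{kG}(V)=k$, then $V$ has a universal deformation ring.

**(Q2)** [D2] If $R$ is the universal deformation ring of a representation of a finite group, then $R[1/p]$ is a finite étale $K$-algebra.

For the other two, let $A$ be a finite ring and $\mathcal P$ the category of finitely generated projective right $A$-modules. Let $\mathcal D:\mathcal P^{op}\times\mathcal P\to\mathrm{Ab}$ be a *polynomial* bifunctor, meaning that its cross effects of large order vanish in each variable. Put $\mathcal D_N=\mathcal D(A^N,A^N)$ and $\mathcal D_\infty=\varinjlim\mathcal D_N$. Let $\Psi$ be the homotopy fibre of $BGL(A)\to BGL(A)^+$.

**(Q3)** (Scorichenko; see [FP, Dj].) The natural composite
$$H_*(\Psi;\mathcal D_\infty)\to H_*(GL(A);\mathcal D_\infty)\to HH_*(\mathcal P;\mathcal D)$$
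to the Hochschild homology of the category $\mathcal P$ is an isomorphism.

**(Q4)** ([RW, Cor. B and §5], extending [vdK].) Let $EL_N(A)$ be the elementary group, which for $N\ge3$ is the commutator subgroup of $GL_N(A)$. For fixed $i$ and $\mathcal D$, the map $H_i(EL_N(A);\mathcal D_N)\to H_i(EL_{N+1}(A);\mathcal D_{N+1})$ is an isomorphism for all large $N$.

## 2. Necessity

**Lemma 2.1.** *If $R\in\hat{\mathcal C}$ and $\dim_K R[1/p]<\infty$, then $R/R[p^\infty]$ is a finitely generated $W$-module.*

*Proof.* A $W$-submodule of a finite-dimensional $K$-vector space has the form $W^a\oplus K^b$. Here $b=0$, because $R/R[p^\infty]$ is $p$-adically separated. ∎

*Proof of (1)⇒(3) in Theorem A.* Let $R=R(G,V)$, with universal lift $M$ of rank $d$.

Let $R^\square$ be the completed local ring at $V$ of the affine scheme $\mathrm{Hom}(G,GL_d)$, which has finite type over $W$. Forgetting the basis is formally smooth, so $R^\square=R[[y_1,\dots,y_s]]$. We may change the $y_i$ modulo the square of the maximal ideal so that they come from the coordinate ring. Hence $R=R^\square/(y_1,\dots,y_s)$ is algebraizable.

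Next, $\mathrm{End}_{RG}(M)\to\mathrm{End}_{kG}(V)$ is onto. Given $\phi\in\mathrm{End}_{kG}(V)$, glue two copies of $M[\epsilon]$ along $V[\epsilon]$, once by $1$ and once by $1+\epsilon\phi$. This gives two deformations over $R[\epsilon]\times_{k[\epsilon]}R[\epsilon]$ with the same two projections. They are isomorphic by representability. So $1+\epsilon\phi$ lifts to an automorphism of $M[\epsilon]$, whose $\epsilon$-coefficient lifts $\phi$.

Put $e=\dim\mathrm{End}_{kG}(V)$. Lift a basis of $\mathrm{End}_{kG}(V)$ to $\mathrm{End}_{RG}(M)$, and extend it to a basis of $\mathrm{End}_R(M)$. On the span of the added vectors, the map $u\mapsto(gu-ug)_{g\in G}$ is injective modulo the maximal ideal, hence split injective. Thus every base change of $M$ has an endomorphism ring that is free of rank $e$.

By (Q2), $R[1/p]$ is a finite product of finite extensions of $K$. Let $L/K$ be a finite Galois extension containing these fields and $\mu_{|G|}$, and let $f:R\to L$ be a $W$-algebra map. By Lemma 2.1, $f$ lands in $W+\mathfrak m_L\in\hat{\mathcal C}$.

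Let $\sigma\in\mathrm{Gal}(L/K(\mu_{|G|}))$. The $\mathcal O_LG$-lattices $M_f$ and $M_{\sigma f}$ have the same character. So $\mathrm{Hom}_G(M_f,M_{\sigma f})$ is a saturated sublattice of $\mathrm{Hom}(M_f,M_{\sigma f})$ of rank $e$. Its reduction is therefore the whole endomorphism ring of the residual representation. In particular there is an intertwiner in $1+M_d(\mathfrak m_L)$.

Thus $f$ and $\sigma f$ define the same deformation over $W+\mathfrak m_L$, and $f=\sigma f$. Hence $f(R)\subset K(\mu_{|G|})$. ∎

## 3. A rational solution

Let $\Lambda$ be as in Theorem B. In this section we also write $K_0$ for the field $K$, when it appears as one of the $K_i$.

**Lemma 3.1.** *There are a finite perfect group $G_0$ and absolutely irreducible $K_iG_0$-modules $U_i$, for $0\le i\le r$, such that:*

*(a) the conjugates $\sigma U_i$, for all $i$ and all $K$-embeddings $\sigma:K_i\to\bar K$, are pairwise non-isomorphic;*

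*(b) all $U_i$ have the same Brauer character, and the reduction of $U_0$ is divisible by $p$ in the Grothendieck group of $kG_0$-modules.*

*Proof.* Choose $n=p^an'$, with $a\ge1$ and $p\nmid n'$, such that $L=K(\mu_n)$ contains every $K_i$. Put $\Delta_i=\mathrm{Gal}(L/K_i)$ and $D_i=\mu_{n'}\rtimes\Delta_i\subset D_0$. Embed $D_0\times C_p$ in a finite perfect group $Q$ with $|Q|>2|D_0|$. Let $\mathfrak I$ be the augmentation ideal of $(\mathbb Z/p^a)[Q]$. The group $G_0=\mathfrak I^{\oplus(r+1)}\rtimes Q$ is perfect.

Characters of $\mathfrak I$ are functions $Q\to\mu_{p^a}$ modulo constants. Fix a generator $\zeta$ of $\mu_{p^a}$. Let $\lambda_i$ be the function equal to $g(\zeta)$ for $g\in D_i$, acting through $\Delta_i$, and equal to $1$ elsewhere.

The group $\mathfrak I^{\oplus(r+1)}\rtimes D_i$ acts $K_i$-linearly on $L$. The first factor acts by $\lambda_i$ of its $i$-th coordinate, $\mu_{n'}$ acts by multiplication, and $\Delta_i$ acts by field automorphisms. Let $U_i$ be the module induced to $G_0$. Over $L$, it is induced from a linear character $\theta_i$ of $\mathfrak I^{\oplus(r+1)}\rtimes\mu_{n'}$ of order $n$.

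Let $\sigma\in\Delta_0$, and suppose $g\in Q$ conjugates $\sigma\theta_i$ to $\theta_j$ on $\mathfrak I^{\oplus(r+1)}$. Then $i=j$. Both functions are $1$ on more than half of $Q$, so they are equal, and comparing supports gives $g\in D_i$. Such a $g$ normalizes the inducing subgroup and acts on $\theta_i$ through $\Delta_i$. By Mackey's formula, $\langle\sigma U_i,U_j\rangle$ is $1$ if $i=j$ and $\sigma\in\Delta_i$, and is $0$ otherwise. This proves irreducibility and (a).

The reduction of $U_i$ is determined by its restriction to $Q$. Over $L$ that restriction is induced from the tautological character of $\mu_{n'}$, independently of $i$. Moreover $U_0|_Q=\mathrm{Ind}_{D_0\times C_p}^Q(L\otimes KC_p)$ and $[kC_p]=p[k]$. This proves (b). ∎

In the next two lemmas, $\mathcal O$ is the ring of integers of a finite extension of $K$, with uniformizer $\pi$.

**Lemma 3.2.** *Let $F$ be a free product of finitely many finite cyclic groups of order prime to $p$. Let $\mathsf K_\ell$ be the Grothendieck ring, with respect to short exact sequences, of representations of $F$ on finite free $\mathcal O/\pi^\ell$-modules. Put $I_\ell=\ker(\mathsf K_\ell\to\mathsf K_1)$. Then $\mathsf K_\ell\to\mathsf K_1$ is onto, and*
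$$(p\mathsf K_\ell+I_\ell)^{\ell-1}I_\ell=0 .$$

*Proof.* We have $H^2(F,-)=0$ on $p$-primary modules. So representations and short exact sequences lift from $\mathcal O/\pi^{\ell'}$ to $\mathcal O/\pi^\ell$ for $\ell'\le\ell$. Hence $\mathsf K_\ell\to\mathsf K_{\ell'}$ is onto, and its kernel is generated by differences of two lifts of one representation.

Let $\ell\ge2$ and $J=\ker(\mathsf K_\ell\to\mathsf K_{\ell-1})$. By induction it suffices to prove $pJ=I_\ell J=0$. Put $\eta=\pi^{\ell-1}$. Then $J$ is generated by the elements $[\rho+\eta\delta]-[\rho]$, where $\delta$ is a matrix function modulo $\pi$ satisfying $\delta(gh)=\bar\rho(g)\delta(h)+\delta(g)\bar\rho(h)$.

We claim that this element depends only on $\bar\rho$ and $\delta$. Let $\rho_1,\rho_2$ lift $\bar\rho$. Since $H^2$ vanishes, $\delta$ lifts to an $\alpha$ such that $\left(\begin{smallmatrix}\rho_1&\alpha\\0&\rho_2\end{smallmatrix}\right)$ is a representation. Now
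$$\begin{pmatrix}1&0\\-\eta&1\end{pmatrix}\begin{pmatrix}\rho_1&\alpha\\0&\rho_2\end{pmatrix}\begin{pmatrix}1&0\\ \eta&1\end{pmatrix}=\begin{pmatrix}\rho_1+\eta\delta&\alpha\\0&\rho_2-\eta\delta\end{pmatrix}.$$
So $[\rho_1+\eta\delta]-[\rho_1]=[\rho_2]-[\rho_2-\eta\delta]$. Replacing $\rho_2$ by $\rho_2+\eta\delta$ proves the claim.

Summing over the lifts $\rho+i\eta\delta$, for $0\le i<p$, gives $pJ=0$. The claim also shows that the product of a generator of $J$ with the class of a representation $\rho'$ depends only on $\bar\rho'$. So $I_\ell J=0$. ∎

The next proof rescales lattices in the manner of Ribet's lemma.

**Lemma 3.3.** *Let $G$ be finite and $0\ne t\in\pi\mathcal O$. Let $L,L'$ be $\mathcal OG$-lattices such that $[L/t^3]=[L'/t^3]$ in the Grothendieck group of representations of $G$ on finite free $\mathcal O/t^3$-modules. Then there are $\mathcal OG$-lattices $X,X'$ with*
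$$X_K\cong X'_K,\qquad (L\oplus X)/t\cong(L'\oplus X')/t .$$

*Proof.* Let $\mathsf S$ be the split Grothendieck group of finite $(\mathcal O/t)G$-modules. The elements $[X/t]-[X'/t]$ with $X_K\cong X'_K$ form a subgroup $\mathsf N$.

Consider an exact sequence $0\to Y'\to Y\to Y''\to0$ of representations free over $\mathcal O/t^3$. Choose a surjection $P\to Y$ from an $\mathcal OG$-lattice. Choose an $\mathcal O$-decomposition $P=P_0\oplus P_1\oplus P_2$ such that the kernel is $P_0+t^3P$ and the preimage of $Y'$ is $P_0+P_1+t^3P$. The action of $G$ is block upper triangular modulo $t^3$. Therefore the lattices
$$P_0\oplus tP_1\oplus tP_2\quad\text{and}\quad P_0\oplus tP_1\oplus t^2P_2$$
are $G$-stable. Modulo $t$ they are $Z\oplus Y/t$ and $Z\oplus Y'/t\oplus Y''/t$, for the same module $Z$.

So $Y\mapsto[Y/t]\in\mathsf S/\mathsf N$ is additive on exact sequences, and $[L/t]-[L'/t]\in\mathsf N$. The Krull–Schmidt theorem finishes the proof. ∎

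**Proposition 3.4.** *There are a 2-acyclic finite group $G$ and a complex $C=[M^-\to M^+]$ of $WG$–$\Lambda$-bimodules, finitely generated and projective over $\Lambda$, in degrees $1$ and $0$, with the following property. The complex $C_K$ is quasi-isomorphic to a bimodule, and tensoring with this bimodule is a fully faithful functor from $\Lambda_K$-modules to $KG$-modules.*

*Proof.* Let $\mathcal O_i$ be the ring of integers of $K_i$. For $i\ge1$, the multiplication map $K_i\otimes_KK_i\to K_i$ picks out a factor $M_{d_i}(K_i)$ of $\Lambda\otimes_WK_i$. Let $\varepsilon_i$ be its central idempotent. Choose $t=p^c$, with $c\ge1$, such that $t\varepsilon_i\in\Lambda\otimes_W\mathcal O_i$ for all $i$. Let $m$ be at least the length of every $\mathcal O_i/t^3$.

Put $V_i=U_i^{\boxtimes m}$, a representation of $G_0^m$. The $V_i$ are absolutely irreducible and still satisfy Lemma 3.1(a). Let $L_i\subset V_i$ be the tensor power of a lattice in $U_i$. The perfect group $G_0^m$ is generated by $p'$-elements, so it is a quotient of a group $F$ as in Lemma 3.2.

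Fix $i$ and work in the ring $\mathsf K_\ell$ for $\mathcal O_i/t^3$. There $[L_i]=a_1\cdots a_m$ and $[L_0\otimes\mathcal O_i]=b_1\cdots b_m$. By Lemma 3.1(b), $a_s-b_s\in I_\ell$ and $a_s,b_s\in p\mathsf K_\ell+I_\ell$. Telescoping and Lemma 3.2 show that the two products are equal.

These equalities involve finitely many finite $F$-modules. So they hold over a finite quotient $G$ of $F$ that maps onto $G_0^m$. This $G$ is generated by $p'$-elements. Replace it by its universal central extension with $p$-group kernel, which is 2-acyclic by the Ganea exact sequence.

Lemma 3.3 now gives $\mathcal O_iG$-lattices $N_i,N_i'$ that are isomorphic modulo $t$, with
$$[N_{i,K}]-[N'_{i,K}]=[V_i]-[V_0\otimes_K K_i].$$
Their fibre product $\hat N_i$ is free over $\hat{\mathcal O}_i=\mathcal O_i\times_{\mathcal O_i/t}\mathcal O_i$. This ring maps to the centre of $\Lambda\otimes\mathcal O_i$ by $(a,b)\mapsto a\varepsilon_i+b(1-\varepsilon_i)$.

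For a finitely generated projective right $\Lambda$-module $P$, consider the virtual bimodule
$$[L_0\otimes_WP]+\sum_{i\ge1}\Big([\hat N_i\otimes_{\hat{\mathcal O}_i}(P\otimes_W\mathcal O_i)]-[N_i'\otimes_WP]\Big).$$
Its terms are projective over $\Lambda$. If $P_K=\bigoplus T_i^{n_i}$, its rational class is $\sum n_i[V_i\otimes_{K_i}T_i]$.

The hypothesis on $K_0(\Lambda)$ therefore gives $\Lambda$-projective bimodules $M^\pm$ with
$$M^+_K\cong M^-_K\oplus\bigoplus_{i\ge1}V_i\otimes_{K_i}T_i.$$
Scale the inclusion of $M_K^-$ to get a map $M^-\to M^+$. The resulting rational functor sends the $i$-th simple module to $V_i$. The $V_i$ are pairwise non-isomorphic simple $KG$-modules with endomorphism fields $K_i$, so the functor is fully faithful. ∎

## 4. From triangular algebras to finite groups

In Sections 4 and 5, all algebras are dg $W$-algebras and all tensor products are derived. We work in derived ∞-categories. We write $D(E,E')$ for the category of modules over $E\otimes_WE'^{op}$, and $\otimes_G$ for $\otimes_{WG}$.

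Let $A$ be a $W$-algebra of finite cardinality. For $N\ge3$, let $St_N$ be the universal central extension of the finite perfect group $EL_N(A)$. It is finite, and $\varinjlim St_N$ is the Steinberg group $St$ of $A$.

**Lemma 4.1.** *Let $\mathcal D$ be a bounded below complex of bifunctors on $\mathcal P$ whose homology bifunctors are polynomial. Suppose that $HH(\mathcal P;\mathcal D)$ is $c$-connective. Then for all large $N$ the natural map $C_*(St_N;\mathcal D_N)\to HH(\mathcal P;\mathcal D)$ has $(c+3)$-connective fibre.*

*Proof.* The space $\Psi$ is also the homotopy fibre of $BSt\to BSt^+$, and $BSt^+$ is 2-connected. By (Q3) and the hyperhomology spectral sequence, the composite
$$C_*(\Psi;\mathcal D_\infty)\to C_*(St;\mathcal D_\infty)\to HH(\mathcal P;\mathcal D)$$
is an equivalence. By the Serre spectral sequence, the cone of the first map is $(c+3)$-connective. This cone is equivalent to the fibre of the second map.

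By (Q4), the central kernel $H_2(EL_N(A);\mathbb Z)$ of $St_N\to EL_N(A)$ is eventually constant. Its homology with coefficients in a polynomial bifunctor is again a polynomial bifunctor. So (Q4) and the Hochschild–Serre spectral sequence show that $H_i(St_N;\mathcal D_N)$ stabilizes for each $i$. ∎

Let $G$ be a finite group, and let $B\in D(A,WG)$ have finite total homology. Form the triangular algebra
$$E=\begin{pmatrix}WG&0\\B&A\end{pmatrix},$$
with diagonal idempotents $e_0,e_1$. A left $E$-module is a pair $X=(X_0,X_1)$ with a map $B\otimes_GX_0\to X_1$. A right $E$-module is a pair $Z=(Z_0,Z_1)$ with a map $Z_1\otimes_AB\to Z_0$. The standard bimodule resolution of $E$ shows that $Z\otimes_EX$ is the homotopy pushout of
$$Z_0\otimes_GX_0\longleftarrow Z_1\otimes_AB\otimes_GX_0\longrightarrow Z_1\otimes_AX_1.\tag{4.1}$$

Say that a pair $(Z,X)$ of bounded below modules has *level $c$* if:

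- $Z_0\otimes_GX_0$ and $(Z_1\otimes_AB\otimes_GX_0)[1]$ are $c$-connective;
- $Z_1$ is $a$-connective and $X_1$ is $b$-connective, for some $a,b$ with $a+b\ge c$.

**Proposition 4.2.** *Suppose that $G$ is 2-acyclic, and fix finitely many pairs $(Z,X)$, each with a level $c$. Then there are a 2-acyclic finite group $G'$ mapping onto $G$, a right module $\Pi=e_0E\oplus(e_1E)^N[-h]$ with $N\ge1$, and a morphism $WG'\to\mathrm{End}_E(\Pi)$ with the following properties.*

*Put $\Phi X=\Pi\otimes_EX$ and $\Phi Z=\mathrm{RHom}_E(\Pi,Z)$, regarded as $G'$-modules. For each of the given pairs, the natural map*
$$\Phi Z\otimes_{G'}\Phi X\longrightarrow Z\otimes_EX$$
*has $(c+3)$-connective fibre. After inverting $p$, $\Phi X$ is the inflation of $X_0$.*

Since $\Phi$ is a Morita equivalence followed by restriction, it respects additional module structures, duals and evaluation maps.

*Proof.* **Step 1: reduction to an ordinary bimodule $B$.**

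Let $q=p^u$ and $\mathrm{Aff}=\mathbb F_q\rtimes\mathbb F_q^\times$. Quillen's weight argument shows that $H_i(\mathrm{Aff};W)=0$ for $0<i<u$. Indeed, each weight of $\mathbb F_q^\times$ on $H^i(\mathbb F_q;\bar{\mathbb F}_p)$ is, up to sign, a nonempty sum of at most $i$ powers of $p$. Such a sum is not divisible by $p^u-1$ when $i<u$.

Let $J$ be the augmentation kernel of the permutation module $W[\mathbb F_q]$. Its point stabilizers have order prime to $p$, so $C_*(\mathrm{Aff};J)$ is $(u-1)$-connective. If $qM=0$, then $m\mapsto m\otimes\sum_x([x]-[0])$ embeds $M$ equivariantly in the ordinary tensor product $M\otimes J$.

Take $u\ge3$ with $qA=0$. Represent $B$ by a complex of finite bimodules in degrees $[h,h+s]$. If $s>0$, take the fibre of the map $B\to(B_{h+s}\otimes J)[h+s]$ given by this embedding. It is a complex over $G\times\mathrm{Aff}$, equivalent to one in degrees $[h,h+s-1]$.

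Repeat this with a new copy of $\mathrm{Aff}$ each time. We obtain a map $B'\to B$ over $G\times\mathrm{Aff}^s$, with $B'$ concentrated in degree $h$. The connectivities of the fibres of
$$C_*(\mathrm{Aff}^s;B')\to B\quad\text{and}\quad C_*(\mathrm{Aff}^s;W)\to W$$
tend to infinity with $u$.

Let $E'\to E$ be the corresponding map of triangular algebras. By (4.1), for large $u$ the given pairs keep their levels over $E'$, and $Z\otimes_{E'}X\to Z\otimes_EX$ has $(c+3)$-connective fibre. The group $G\times\mathrm{Aff}^s$ is 2-acyclic. So we may replace $E$ by $E'$. After shifting $X_1$ and $Z_1$ in opposite directions, we may assume that $B$ is a finite bimodule in degree $0$.

**Step 2: the group.**

For $P\in\mathcal P$, put $\Pi(P)=e_0E\oplus P\otimes_Ae_1E$. Let $\mathcal G$ be the category with the objects of $\mathcal P$ whose morphisms $P'\to P$ are the maps
$$\begin{pmatrix}g&0\\v&f\end{pmatrix}:\Pi(P')\to\Pi(P),\qquad g\in G,\quad v\in P\otimes_AB,\quad f\in\mathrm{Hom}_A(P',P).$$
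These maps span $\mathrm{Hom}_E(\Pi(P'),\Pi(P))$ over $W$. Set
$$G'=(A^N\otimes_AB)\rtimes(St_N\times G),\qquad \Pi=\Pi(A^N).$$
Left and right $E$-modules give covariant and contravariant functors on $\mathcal G$. Our map factors as
$$\Phi Z\otimes_{G'}\Phi X\xrightarrow{\ \alpha\ }Z\otimes_{W\mathcal G}X\xrightarrow{\ \beta\ }Z\otimes_EX .$$

The module $X$ is an extension of $(X_0,0)$ by $(0,X_1)$, and $Z$ is an extension of $(0,Z_1)$ by $(Z_0,0)$. The four resulting pairs have level $c$. So we may assume that each of $Z$ and $X$ has only one nonzero component. The associated functors then factor through $\mathcal P\times G$.

The group $P\otimes_AB$ acts freely on $\mathrm{Hom}_{\mathcal G}(P',P)$, with quotient $\mathrm{Hom}_{\mathcal P\times G}(P',P)$. Hence
$$Z\otimes_{W\mathcal G}X\simeq Z\otimes_{W[\mathcal P\times G]}(\mathcal H\otimes_WX),\qquad \mathcal H(P)=C_*(P\otimes_AB;W).\tag{4.2}$$

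**Step 3: the map $\beta$.**

Let $\mathbb I(P)=P$ and $\mathbb I^*(P)=\mathrm{Hom}_A(P,A)$. We need two standard facts of functor homology.

(i) *For a finite left $A$-module $M$, we have $\mathbb I^*\otimes_{W\mathcal P}C_*(-\otimes_AM;W)\simeq M[1]$.*

Indeed, $\mathbb I^*\otimes_{W\mathcal P}W[-\otimes_AM]\simeq M$ for projective $M$, by Yoneda's lemma. A simplicial projective resolution extends this naturally to all $M$. Now apply it in each degree of the bar construction of $M$.

(ii) *(Pirashvili's lemma.) If $F,F'$ are bounded below complexes of functors vanishing at $0$, then $\mathbb I^*\otimes_{W\mathcal P}(F\otimes_WF')=0$.*

By taking resolutions, we may assume that $F,F'$ are the reduced parts of $W[\mathrm{Hom}(Q,-)]$ and $W[\mathrm{Hom}(Q',-)]$. The expression is then the second cross effect of $\mathbb I^*$ at $(Q,Q')$. It vanishes because $\mathbb I^*$ is additive.

Both sides of $\beta$ preserve colimits in $Z$ and in $X$. So it suffices to take each of them to be $(WG,0)$ or $(0,A)$. We show that $\beta$ has 3-connective fibre when both are $(0,A)$, and is an equivalence otherwise. The spanning property in Step 2 shows that in all these cases $\beta$ is bijective on $H_0$ and surjective on $H_1$.

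If $Z=(WG,0)$, then $Z$ is represented by the object $0$, and $\beta$ is an equivalence.

If $Z=(0,A)$ and $X=(WG,0)$, both sides are $B[1]$, by (4.1), (4.2) and (i). A surjection between finite groups of the same order is bijective, so $\beta$ is an equivalence.

If $Z$ and $X$ are both $(0,A)$, the target is $A$. By (4.2) and (ii), the source is
$$(\mathbb I^*\otimes_{W\mathcal P}\mathbb I)\otimes_WC_*(G;W).$$
Since $G$ is 2-acyclic, it remains to prove that $\mathrm{Tor}_a^{W\mathcal P}(\mathbb I^*,\mathbb I)=0$ for $a=1,2$.

Fact (i) with $M=A$ gives a spectral sequence
$$E^2_{a,b}=\mathrm{Tor}_a^{W\mathcal P}\big(\mathbb I^*,\,P\mapsto H_b(P;W)\big)\ \Longrightarrow\ H_{a+b}(A[1]).$$
The row $b=0$ vanishes because $\mathbb I^*(0)=0$. Also $E^2_{0,2}=0$ by (ii), because $H_2(P;W)=\bigwedge^2_{\mathbb Z}P\otimes W$ is a quotient of a tensor square. Hence $E^2_{1,1}=E^2_{2,1}=0$. Finally, $\mathbb I$ is a direct summand of $H_1(-;W)=\mathbb I\otimes_{\mathbb Z_p}W$, because $W$ is étale over $\mathbb Z_p$. This gives the required vanishing.

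Thus $\beta$ has $(c+3)$-connective fibre for our pairs. In particular $Z\otimes_{W\mathcal G}X$ is $c$-connective.

**Step 4: the map $\alpha$.**

By (4.2), $\alpha$ is the map of Lemma 4.1 for
$$\mathcal D(P',P)=Z(P')\otimes_G\big(\mathcal H(P)\otimes_WX(P)\big).$$
Each of the functors $Z$ and $X$ is constant or additive. By the Künneth formula, the $m$-th cross effect of $\mathcal H$ is $m$-connective. So every homology bifunctor of $\mathcal D$ is polynomial. Lemma 4.1 shows that $\alpha$ has $(c+3)$-connective fibre for large $N$.

Finally, add to our list the pair $Z=X=(W,0)$, which has level $0$. Then $C_*(G';W)\to C_*(G;W)$ has 3-connective fibre, so $G'$ is 2-acyclic. The assertion about inverting $p$ is clear from the construction. ∎

## 5. Removing the torsion error

Fix $\Lambda$ as in Theorem B. For a bimodule $C$ that is perfect as a right $\Lambda$-module, write $C^\vee=\mathrm{RHom}_\Lambda(C,\Lambda)$.

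A *model* is a 2-acyclic finite group $G$ together with an object $C\in D(WG,\Lambda)$, perfect over $\Lambda$, such that the evaluation map
$$\mathrm{ev}:\ \mathcal C:=C^\vee\otimes_GC\longrightarrow\Lambda$$
is an equivalence after inverting $p$. Its *error* is $\mathbb L=\mathrm{fib}(\mathrm{ev})\in D(\Lambda,\Lambda)$. Each homology group of $\mathbb L$ is a finitely generated torsion $W$-module, hence finite.

### The attaching construction

The following construction is a derived analogue of a Néron dilatation. Let $(G,C)$ be a model and $A=\Lambda/p^n$, with $n\ge1$. Then $A^\vee\simeq A[-1]$ in $D(\Lambda,A)$, and there are triangles
$$\Lambda[-1]\xrightarrow{\ \iota\ }A^\vee\xrightarrow{\ \partial\ }\Lambda\xrightarrow{\ p^n\ }\Lambda$$
in $D(\Lambda,\Lambda)$.

Suppose we are given $S\in D(A,WG)$ with finite total homology, and a map $s:C^\vee\to S$ in $D(\Lambda,WG)$. Put
$$B=\mathrm{fib}(A\otimes_\Lambda C^\vee\to S),$$
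and let $E$ be the associated triangular algebra. Define $X=(C,A)\in D(E,\Lambda)$ by the structure map
$$B\otimes_GC\to A\otimes_\Lambda\mathcal C\to A.$$
Then $X$ is perfect over $\Lambda$. Its dual is $X^\vee=(C^\vee,A^\vee)$, with structure map
$$A^\vee\otimes_AB\to A^\vee\otimes_\Lambda C^\vee\xrightarrow{\partial\otimes1}C^\vee.$$

**Lemma 5.1.** *The fibre of the evaluation map $X^\vee\otimes_EX\to\Lambda$ is equivalent to the fibre of the composite*
$$\mathbb L\to\mathcal C\xrightarrow{s\otimes1}S\otimes_GC.$$
*If $S=0$, so that this fibre is $\mathbb L$, the new connecting map $\Lambda\to\mathbb L[1]$ is $p^n$ times that of $\mathrm{ev}$.*

*Proof.* First let $S=0$, and write $\mathrm{ev}':\mathcal C'\to\Lambda$ for the new evaluation map. By (4.1), $\mathcal C'$ is the pushout of
$$\mathcal C\xleftarrow{\ \partial\otimes1\ }A^\vee\otimes_\Lambda\mathcal C\xrightarrow{\ 1\otimes\mathrm{ev}\ }A^\vee.\tag{5.1}$$
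The cone of $\partial\otimes1$ is $\mathcal C$. So we have a morphism of triangles
$$\begin{array}{ccccc}A^\vee&\longrightarrow&\mathcal C'&\longrightarrow&\mathcal C\\ \|&&\downarrow{\scriptstyle\mathrm{ev}'}&&\downarrow{\scriptstyle\mathrm{ev}}\\ A^\vee&\xrightarrow{\ \partial\ }&\Lambda&\xrightarrow{\ p^n\ }&\Lambda.\end{array}$$
The right square is therefore cartesian. This proves both assertions for $S=0$.

For general $S$, the middle term of (5.1) is replaced by the fibre of $A^\vee\otimes_\Lambda\mathcal C\to(S\otimes_GC)[-1]$. Hence $X^\vee\otimes_EX$ is the fibre of
$$\mathcal C'\to(A^\vee\otimes_\Lambda\mathcal C)[1]=A\otimes_\Lambda\mathcal C\to S\otimes_GC,$$
where the first arrow is the connecting map of the pushout. On
$$\mathrm{fib}(\mathrm{ev}')=\mathrm{cone}(A^\vee\otimes_\Lambda\mathbb L\to\mathbb L)\simeq\mathbb L,$$
that arrow is, up to sign, the reduction map $\mathbb L\to A\otimes_\Lambda\mathbb L\to A\otimes_\Lambda\mathcal C$. The first assertion follows. ∎

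We use the construction twice. The first use leaves the lowest error group unchanged, but produces an object $S$ that detects it. The second use removes it.

**Proposition 5.2.** *Let $-1\le j\le1$. If there is a model with $j$-connective error, then there is a model with $(j+1)$-connective error.*

*Proof.* Let $(G,C)$ be the given model. Note that $\mathcal C$ is $(-1)$-connective. Put $Y=H_j(\mathbb L)[j]$, and let $\tau:\mathbb L\to Y$ be the truncation map. Choose $n\ge1$ with $p^nH_j(\mathbb L)=0$. Then $Y$ is a shifted bimodule over $A=\Lambda/p^n$.

**First use.** Take $S=0$, which gives $E$, $X$ and $\mathcal C'$. Put
$$\Sigma=Y\otimes_Ae_1E=(Y\otimes_\Lambda C^\vee,\;Y)\in D(A,E).$$
This object has finite total homology, and $\Sigma\otimes_EX=Y$.

*Claim.* There is a map $\sigma:X^\vee\to\Sigma$ in $D(\Lambda,E)$ such that $\sigma\otimes_EX:\mathcal C'\to Y$ restricts to $\tau$ on $\mathrm{fib}(\mathrm{ev}')=\mathbb L$.

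A map of right $E$-modules consists of maps on the two components and a homotopy making them compatible. Since $Y\otimes_\Lambda C^\vee=\mathrm{RHom}_\Lambda(C,Y)$, adjunction and (5.1) give homotopy pullbacks of mapping spaces
$$\begin{aligned}\mathrm{Map}_{\Lambda,E}(X^\vee,\Sigma)&\simeq\mathrm{Map}_{\Lambda,\Lambda}(\mathcal C,Y)\times_{\mathrm{Map}_{\Lambda,\Lambda}(A^\vee\otimes_\Lambda\mathcal C,\,Y)}\mathrm{Map}_{\Lambda,A}(A^\vee,Y)\\&\simeq\mathrm{Map}_{\Lambda,\Lambda}(\mathcal C',Y)\times_{\mathrm{Map}_{\Lambda,\Lambda}(A^\vee,\,Y)}\mathrm{Map}_{\Lambda,A}(A^\vee,Y).\end{aligned}$$
In the last line, the first projection is $-\otimes_EX$. So we need an extension $f:\mathcal C'\to Y$ of $\tau$ whose restriction to $A^\vee$ comes from $D(\Lambda,A)$.

Some extension $f$ exists: by Lemma 5.1 the obstruction is a multiple of $p^n$, and $p^n$ kills $Y$. Since $A^\vee=\Lambda[-1]\otimes_\Lambda A$, there is a map $v:A^\vee\to Y$ in $D(\Lambda,A)$ with $v\iota=(f|_{A^\vee})\iota$. Then $f|_{A^\vee}-v=g\partial$ for some $g:\Lambda\to Y$. The map $f-g\circ\mathrm{ev}'$ restricts to $\tau$ on $\mathbb L$ and to $v$ on $A^\vee$. This proves the claim.

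The pair $(X^\vee,X)$ has level $-1$, hence level $j-2$. The pair $(\Sigma,X)$ has level $j-1$, because $Y\otimes_\Lambda\mathcal C$ is $(j-1)$-connective. Apply Proposition 4.2 to these two pairs. It gives a model $(G_1,C_1)$ with $C_1=\Phi X$, together with $S_1=\Phi\Sigma$ and $s_1=\Phi\sigma:C_1^\vee\to S_1$. If $\mathbb L_1$ is the error of this model, there is a commutative square
$$\begin{array}{ccc}\mathbb L_1&\longrightarrow&S_1\otimes_{G_1}C_1\\ \downarrow&&\downarrow\\ \mathbb L&\xrightarrow{\ \tau\ }&Y.\end{array}$$
The left and bottom maps have $(j+1)$-connective fibres. The right map has $(j+2)$-connective fibre. So the top map has $(j+1)$-connective fibre, and both objects in the top row are $j$-connective.

**Second use.** Apply the attaching construction to $(G_1,C_1)$ and $s_1$, obtaining $\tilde B$, $\tilde E$ and $\tilde X$. By Lemma 5.1, the fibre of $\tilde X^\vee\otimes_{\tilde E}\tilde X\to\Lambda$ is $(j+1)$-connective.

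The complex $\mathcal C_1=C_1^\vee\otimes_{G_1}C_1$ is $(-1)$-connective, and
$$\tilde B\otimes_{G_1}C_1=\mathrm{fib}(A\otimes_\Lambda\mathcal C_1\to S_1\otimes_{G_1}C_1)$$
is $\min(-1,j-1)$-connective. Since $j\le1$, the pair $(\tilde X^\vee,\tilde X)$ has level $j-2$. Proposition 4.2 now gives a model $(G_2,\Phi\tilde X)$ whose error is an extension of two $(j+1)$-connective objects. ∎

*Proof of Theorem B.* Proposition 3.4 gives a model. Its error is $(-1)$-connective, because its complex has two terms. Apply Proposition 5.2 with $j=-1,0,1$ in turn. We get a model $(G,C)$ whose error $\mathbb L$ is 2-connective. By truncating a projective resolution, represent $C$ by a bounded complex of bimodules that are finitely generated and projective over $\Lambda$.

The functor $C\otimes_\Lambda-$ has left adjoint $C^\vee\otimes_G-$. So there is a triangle
$$\mathrm{RHom}_\Lambda(N,N')\to\mathrm{RHom}_{WG}(C\otimes_\Lambda N,\,C\otimes_\Lambda N')\to\mathrm{RHom}_\Lambda(\mathbb L\otimes_\Lambda N,\,N').$$
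The last term has no cohomology in degrees $\le1$. ∎

## 6. Proof of Theorem A

Tensor products are again ordinary ones. The implication (2)⇒(1) is trivial, and (1)⇒(3) was proved in Section 2. It remains to prove (3)⇒(2).

We first encode $R$ in an order. The first half of the construction adapts an idea of Neeman, Ranicki and Schofield [NRS].

**Lemma 6.1.** *Suppose that $R$ satisfies (3). Then there are an order $\Lambda$ as in Theorem B and a homomorphism $\Lambda\to M_s(R)$ such that*
$$\mathrm{Ext}^i_R(k,k)\to\mathrm{Ext}^i_\Lambda(k^s,k^s)$$
*is bijective for $i\le1$ and injective for $i=2$.*

*Proof.* Choose a subalgebra $R_0=W[x_1,\dots,x_m]\subset R$ whose completion at $R_0\cap\mathfrak m_R$ is $R$. Choose $c\ge1$ with $p^cR[p^\infty]=0$. By Lemma 2.1 and density, $R_0$ maps onto $R/R[p^\infty]$. So $\mathfrak a=p^cR=p^cR_0$ is an ideal of $R_0$ that is finitely generated over $W$.

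For $d\ge0$, let $F_d$ be the sum of $\mathfrak a$ and the $W$-span of the monomials of degree $\le d$. For $d<0$, put $F_d=\mathfrak a$. Choose $s\ge3$ so large that $R_0$ has defining relations of degree $<s$, and every element of $\mathfrak a$ is a polynomial of degree $<s$. Put
$$\Gamma=\bigoplus_{1\le i,j\le s}F_{i-j}\,e_{ij}\subset M_s(R_0).$$
This algebra is finitely generated as a $W$-module, and $\Gamma_K=M_s(R[1/p])$.

We claim that $N\mapsto N^s$ identifies $R_0$-modules with those $\Gamma$-modules $X$ for which every map $e_{i+1,i}:e_{ii}X\to e_{i+1,i+1}X$ is bijective.

Given such an $X$, use these bijections to identify all the $e_{ii}X$ with one module $N$. Products of two subdiagonal elements show that $x_ae_{i+1,i}$ acts by an operator $\xi_a$ independent of $i$, and that the $\xi_a$ commute. For a polynomial $f$ of degree $<s$, the element $f(x)e_{s1}$ acts as $f(\xi)$. So $N$ is an $R_0$-module. Any $ye_{ij}\in\Gamma$ acts as $y$, because $e_{si}(ye_{ij})e_{j1}=ye_{s1}$. This proves the claim. The class of such $X$ is closed under extensions.

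We now remove the $p$-torsion from $\Gamma$. Write the $W$-module $\Gamma/p^c\Gamma$ as $L/L_0$, with $L$ free of finite rank. Let $\Lambda\subset\Gamma\times\mathrm{End}_W(L\oplus W)$ consist of the pairs
$$\left(\gamma,\begin{pmatrix}u&v\\w&z\end{pmatrix}\right)$$
such that $v\in L_0$, $u(L_0)\subset L_0$, and $u$ induces left multiplication by $\gamma$ on $L/L_0$.

This is a subalgebra. It is torsion-free because $p^c\Gamma$ is, and
$$\Lambda_K=\Gamma_K\times\mathrm{End}_K(L_K\oplus K).$$
The projection $\Lambda\to\Gamma$ is onto, and its kernel is generated by the idempotent $e=(0,\mathrm{diag}(0,1))$. So $\Gamma$-modules are closed under extensions among $\Lambda$-modules.

Lift $e_{11}$ to an idempotent $\tilde e\in\Lambda$. Rationally, $\tilde e\Lambda$ contains each simple $\Gamma_K$-module once, and $e\Lambda$ is the remaining simple module. Hence $[\tilde e\Lambda]+b[e\Lambda]$ has the rational class required in Theorem B, for a suitable $b\in\mathbb Z$.

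Finite length $R$-modules form an extension-closed full subcategory of $R_0$-modules. So on them the functor $N\mapsto N^s$ to $\Lambda$-modules is bijective on $\mathrm{Hom}$ and $\mathrm{Ext}^1$.

The injective hull of $k$ over $R$ is a union of finite length modules. Therefore every class in $\mathrm{Ext}^2_R(k,k)$ is the boundary of some $\xi\in\mathrm{Ext}^1_R(k,N)$, for a sequence $0\to k\to N'\to N\to0$ of finite length modules. If the class vanishes over $\Lambda$, then $\xi$ lifts to $\mathrm{Ext}^1_\Lambda(k^s,N'^s)=\mathrm{Ext}^1_R(k,N')$. So the class is zero. ∎

Combine Lemma 6.1 with Theorem B, and replace $C$ by $C\otimes_\Lambda R^s$. We obtain a finite group $G$ and a bounded complex $C$ of $RG$-modules, finite free over $R$, with the following property, where $\bar C=C\otimes_Rk$:
$$\mathrm{Ext}^i_R(k,k)\to\mathsf E^i_W:=\mathrm{Hom}_{D(WG)}(\bar C,\bar C[i])\quad\text{is bijective for } i\le1\text{ and injective for } i=2.\tag{6.1}$$

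If $R=W$, then (2) holds for the trivial module of any perfect group of order divisible by $p$. So the next proposition completes the proof of Theorem A.

**Proposition 6.2.** *Suppose that (6.1) holds and $R\not\cong W$. Then a sufficiently high syzygy $V$ of $\bar C$ satisfies $\underline{\mathrm{End}}_{kG}(V)=k$ and $R(G,V)\cong R$.*

*Proof.* **Ext groups over $kG$.** Put $\mathsf E^i_k=\mathrm{Hom}_{D(kG)}(\bar C,\bar C[i])$. The triangle $\bar C[1]\to k\otimes^{\mathbf L}_W\bar C\to\bar C$ gives exact sequences
$$\mathsf E_k^{i-2}\to\mathsf E_k^i\to\mathsf E_W^i\to\mathsf E_k^{i-1}.$$
Inducting upwards from $i\ll0$, we find that $\mathsf E_k^i=0$ for $i<0$, that $\mathsf E^0_k=k$, and that $\mathsf E^1_k\to\mathsf E^1_W$ is injective.

Let $\hat{\mathsf E}^i$ be the corresponding Tate Ext groups. They lie in the norm sequence
$$H_{-i}(G;\mathrm{End}_k\bar C)\to\mathsf E^i_k\to\hat{\mathsf E}^i\to H_{-i-1}(G;\mathrm{End}_k\bar C).$$
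The group $H_m(G;\mathrm{End}_k\bar C)$ is dual to $\mathsf E^m_k$. Hence
$$\mathsf E^i_k\to\hat{\mathsf E}^i\quad\text{is surjective for } i=0\text{ and bijective for } i\ge1.\tag{6.2}$$

**The module.** Choose a resolution $P\to C$ by finitely generated projective $RG$-modules. For $a$ above the degrees of $C$, put $M=\mathrm{coker}(P_{a+1}\to P_a)$ and $V=M\otimes_Rk$. Both $P$ and $\bar P=P\otimes_Rk$ are exact above degree $a$. So $\mathrm{Tor}_1^R(M,k)=0$, and $M$ is free over $R$.

In the stable category $V\cong\bar C[-a]$. By (6.2), $\underline{\mathrm{End}}_{kG}(V)$ is $k$ or $0$. So $V$ has a universal deformation ring $\tilde R$: in the first case by (Q1), and in the second because $V$ is projective and $\tilde R=W$. The lift $M$ defines a map $\varphi:\tilde R\to R$.

**An observation.** Let $0\to k\to N\to k\to0$ be an extension of $R$-modules.

(∗) *If $p$ acts as zero on $P\otimes_RN$ in $D(WG)$, then $pN=0$.*

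Indeed, $p$ acts on $N$ as a composite $N\to k\xrightarrow{\lambda}k\to N$. The corresponding map $\mathsf E^0_W\to\mathrm{End}_{D(WG)}(P\otimes N)$ is injective, because $\mathsf E^{-1}_W=0$. So $\lambda=0$. The same argument applies to any lift of $\bar P$ over another ring in $\hat{\mathcal C}$.

**Tangent spaces.** Identify $t_R=\mathrm{Hom}_{\hat{\mathcal C}}(R,k[\epsilon])$ with the subspace of $\mathrm{Ext}^1_R(k,k)$ of extensions killed by $p$. Tensoring with $P$ gives a map $t_R\to\mathsf E^1_k$, which is injective by (6.1).

It is also surjective. By (6.1), the image in $\mathsf E^1_W$ of any class in $\mathsf E^1_k$ comes from an extension $N$. Then $P\otimes N$ is isomorphic in $D(WG)$ to a complex of $kG$-modules, so $pN=0$ by (∗). Since $\mathsf E^1_k\to\mathsf E^1_W$ is injective, $N$ maps to the given class.

Under the isomorphism $\mathsf E^1_k\cong\mathrm{Ext}^1_{kG}(V,V)$ of (6.2), this map is the tangent map of $\varphi$, up to sign. So $\varphi$ is bijective on tangent spaces, and in particular surjective.

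**Injectivity.** Suppose $\ker\varphi\ne0$. Then $\varphi$ factors through a quotient $R'$ of $\tilde R$ with $\ker(R'\to R)=(\eta)\cong k$. We have $t_{R'}=t_R$, and $M$ lifts to an $R'$-free $R'G$-module $M'$.

Lift the terms of $P$ to projective $R'G$-modules. Lift the differentials so that in degrees $\ge a$ they form a resolution of $M'$, and lift the others arbitrarily. The square of the lifted differential is $\eta o$, for a chain map $o:\bar P\to\bar P[2]$ that vanishes in high degrees. Thus $o$ factors through a perfect complex and is zero in $\hat{\mathsf E}^2$. By (6.2) it is null-homotopic. Correcting the differential by $\eta$ times a null-homotopy gives a complex $P'$ over $R'$ lifting $P$.

Therefore the maps in (6.1) factor through $\mathrm{Ext}^i_{R'}(k,k)$. In particular, the last map in the change-of-rings sequence
$$0\to\mathrm{Ext}^1_R(k,k)\to\mathrm{Ext}^1_{R'}(k,k)\to\mathrm{Hom}_{R'}((\eta),k)\to\mathrm{Ext}^2_R(k,k)\to\mathrm{Ext}^2_{R'}(k,k)$$
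is injective. So $\dim\mathrm{Ext}^1_{R'}(k,k)=\dim\mathsf E^1_W+1$.

Hence some nonsplit extension $N$ over $R'$ has zero image in $\mathsf E^1_W$. By (∗), $pN=0$. So $N$ lies in $t_{R'}=t_R$, which contradicts (6.1).

Thus $\varphi$ is an isomorphism. Since $R\not\cong W$, the module $V$ is not projective, and $\underline{\mathrm{End}}_{kG}(V)=k$. ∎
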